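\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tan}{Tan}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title[A short proof of the area formula]
{A short proof of the area formula for low codimensional regular surfaces in Heisenberg groups}
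\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the area formula of Corni and Magnani for the spherical measure of low codimensional $\H$-regular surfaces. The homogeneous distance and the semidirect factorization are arbitrary. We write the measure carried by an intrinsic graph as the volume of a tube. It can then be computed over the tangent subgroup, where the upper blow-up reduces to the triangle inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Computing the measure of a surface from a parametrization is a basic problem of Geometric Measure Theory in Carnot groups. It is already delicate in the Heisenberg group $\H^n$. There the natural surfaces of codimension $k\le n$, called $\H$-regular, are the noncritical level sets of continuously Pansu differentiable maps into $\R^k$. They may be fractal for the Euclidean distance, \cite{KSC}. Nevertheless, they are locally intrinsic graphs, \cite{FSSC}, of uniformly intrinsically differentiable maps, \cite{AS}.

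Let $\H^n=\W\rtimes\V$, where $\V$ is horizontal of dimension $k$, with $1\le k\le n$. Let $V$ and $N$ be unit multivectors spanning $\V$ and $\W$. Consider a parametrized $\H$-regular surface $\Sigma$, with graph map $\Phi$ and defining function $f$ (Definition~\ref{def:param}). Following Franchi, Serapioni and Serra Cassano, \cite{FSSC}, one defines the Borel measure
\begin{equation}\label{eq:mu}
\mu(B)=|V\wedge N|\int_{\Phi^{-1}(B)}\frac{J_Hf(\Phi(u))}{J_\V f(\Phi(u))}\,d\cH_E^{2n+1-k}(u).
\end{equation}
Corni and Magnani represented $\mu$ through the spherical measure $\cS^{2n+2-k}$, the spherical factor $\beta_d$ and the homogeneous tangent cone, all recalled in Section~\ref{sec:prelim}. Our purpose is to give a simpler proof of their result, \cite[Theorem~1.1]{CM}.

\begin{teo}[Area formula]\label{t:area}
Let $d$ be any homogeneous distance on $\H^n$ and let $\Sigma$ be a parametrized $\H$-regular surface with respect to $(\W,\V)$. Then all Borel sets $B\subset\Sigma$ satisfy
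\begin{equation}\label{eq:area}
\mu(B)=\int_B\beta_d(\Tan(\Sigma,x))\,d\cS^{2n+2-k}(x).
\end{equation}
\end{teo}

Let us describe the argument. We drop the Jacobians from \eqref{eq:mu} and work with
\begin{equation}\label{eq:sigma}
\sigma(B)=|V\wedge N|\,\cH_E^{2n+1-k}(\Phi^{-1}(B)).
\end{equation}
If $K$ is a unit cube of $\V$, Fubini's theorem shows that $\sigma$ is the volume of a tube:
\begin{equation}\label{eq:tubeIntro}
\sigma(B)=\cL^{2n+1}\big((\Sigma\cap B)K\big).
\end{equation}
The right-hand side does not involve $\W$, and it is unchanged when $\Sigma$ and $B$ are left translated. We may therefore move any $x\in\Sigma$ to the origin and replace $\W$ by $\ker Df(x)$. Over this subgroup the graph map moves a point $t$ by $o(\|t\|)$, by the definition of $Df(x)$. Hence the preimage of a small ball containing the origin lies between two flat sections of concentric balls with almost the same radius. This gives the Federer density of $\sigma$, and \eqref{eq:area} follows by a classical covering argument.

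We now compare this with the earlier proofs. The one in \cite{CM} keeps $\W$ as the parameter space. It uses the invariance of measure under the maps induced on $\W$ by left translations, \cite[Lemma~2.20]{FS}, a chain rule for a new notion of differentiability, and an algebraic lemma on projections between vertical subgroups. The density is then bounded from above by compactness and dominated convergence, and from below by a separate argument with Fatou's lemma. This scheme is extended to homogeneous groups in \cite{CM2}. Julia, Nicolussi Golo and Vittone, \cite[Theorem~1.1]{JNGV}, have a shorter blow-up, valid in Carnot groups. It relies on the locally uniform convergence of the rescaled parametrizations, and on the existence and continuity of an area factor. That factor is defined implicitly, so it must still be computed to reach \eqref{eq:area}.

In our proof, \eqref{eq:tubeIntro} replaces the translation lemma, the projection lemma and the area factor. We need no chain rule, no convergence theorem for rescaled graphs, and no continuity of the tangent subgroups or of the density. In particular, \eqref{eq:area} remains true when $Df$ is discontinuous (Corollary~\ref{c:pointwise}).

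Several ideas come from previous work. The reduction to the Federer density and the notion of upper blow-up are due to Magnani, \cite{Mag15,Mag17}, and rest on \cite[2.10.17--2.10.18]{Fed}. All the proofs above quote this reduction. We include its proof, with no claim of novelty (Theorem~\ref{t:federer}). The device of absorbing errors by slightly enlarging a ball appears in \cite{CM,JNGV}. Viewing a set as a graph over its own tangent is customary in rectifiability theory; for Carnot groups see \cite{AM}, which also contains an area formula for the centered Hausdorff measure without continuity of the tangents. Finally, \eqref{eq:tubeIntro} is an instance of Weil's formula for the invariant measure on $\H^n/\V$, see \cite[Section~2.6]{Fol}, and the elementary Jacobian behind it also occurs in the proof of \cite[Lemma~3.1]{CM}. Our contribution is to use \eqref{eq:tubeIntro} to change the parameter space before blowing up.

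\section{Definitions and basic facts}\label{sec:prelim}

Throughout the paper we fix $1\le k\le n$ and set
\[
m=2n+1-k,\qquad \alpha=2n+2-k.
\]

\subsection{The group and its distances}

The Heisenberg group is the vector space $\H^n=H_1\oplus H_2$, where $H_1=\R^{2n}$ and $H_2=\R e_{2n+1}$, with the product
\[
pq=p+q+\tfrac12[p,q],\qquad [p,q]=\sum_{i=1}^n(p_iq_{n+i}-p_{n+i}q_i)\,e_{2n+1}.
\]
The dilation $\delta_r$, $r>0$, multiplies $H_j$ by $r^j$. We write $|\cdot|$ for the Euclidean norm of vectors and multivectors, and $\cH^j_E$ for the Euclidean Hausdorff measure, which is the Lebesgue measure on each $j$-dimensional subspace. Left translations have unit Jacobian, so they preserve the Lebesgue measure $\cL^{2n+1}$.

We fix a \emph{homogeneous distance} $d$, namely a left invariant distance such that $d(\delta_rp,\delta_rq)=r\,d(p,q)$, and we set $\|p\|=d(p,0)$. It is standard that $d$ induces the Euclidean topology, and that the closed ball $\B(x,r)$ is compact with diameter $2r$.

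\subsection{Factorizations and regular surfaces}

A \emph{vertical subgroup} is a linear subspace containing $H_2$. It is normal and invariant under dilations. A \emph{horizontal subgroup} is a subspace of $H_1$ on which the bracket vanishes, so that its product is the sum. We fix a horizontal subgroup $\V$ with orthonormal basis $v_1,\dots,v_k$, and we set
\[
V=v_1\wedge\dots\wedge v_k,\qquad K=\{s_1v_1+\dots+s_kv_k:0\le s_j\le1\}.
\]
For a vertical subgroup $\M$, the notation $\H^n=\M\rtimes\V$ means that $\H^n=\M\oplus\V$. In this case the product map
\begin{equation}\label{eq:P}
P:\M\times\V\to\H^n,\qquad P(a,v)=av,
\end{equation}
is a diffeomorphism, with inverse $a+v\mapsto(a-\frac12[a,v],v)$. Thus each coset $p\V$ contains exactly one point $\pi_\M(p)$ of $\M$, and $\pi_\M$ is continuous. We denote by $N_\M$ the wedge product of an orthonormal basis of $\M$. The \emph{intrinsic graph} of $\psi:A\to\V$, where $A\subset\M$, is the set $\{a\psi(a):a\in A\}$, and $a\mapsto a\psi(a)$ is its \emph{graph map}. We fix a factorization $\H^n=\W\rtimes\V$ and write $N=N_\W$.

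Let $\Omega\subset\H^n$ be open. A map $f:\Omega\to\R^k$ is \emph{Pansu differentiable} at $x$ if there is a linear map $Df(x):\H^n\to\R^k$, vanishing on $H_2$, such that
\begin{equation}\label{eq:pansu}
f(xp)-f(x)=Df(x)p+o(\|p\|)\qquad\text{as }p\to0.
\end{equation}
Notice that $Df(x)$ is a group homomorphism and that $Df(x)\delta_rp=rDf(x)p$. The class $C^1_h(\Omega,\R^k)$ consists of the maps for which $Df$ exists and is continuous on $\Omega$. Denoting the rows of $Df(x)$ by $\nabla_Hf_i(x)\in H_1$, we define
\[
J_Hf=|\nabla_Hf_1\wedge\dots\wedge\nabla_Hf_k|,\qquad
J_\V f=\big|\det\big(\langle\nabla_Hf_i,v_j\rangle\big)_{i,j}\big|.
\]

Let $U\subset\W$ be open and let $\phi:U\to\V$ have graph map $\Phi$. For $u\in U$ and $x=\Phi(u)$, the translated map
\[
\phi_{x^{-1}}(w)=\phi(u)^{-1}\phi\big(xw\phi(u)^{-1}\big)
\]
is defined for $w\in\W$ near $0$, and $xw\phi_{x^{-1}}(w)\in\Phi(U)$. One says that $\phi$ is \emph{intrinsically differentiable} at $u$ if there is a linear map $d\phi_u:\W\to\V$, vanishing on $H_2$, such that
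\begin{equation}\label{eq:intdiff}
d\big(\phi_{x^{-1}}(w),d\phi_u(w)\big)=o(\|w\|)\qquad\text{as }w\to0.
\end{equation}

\begin{deff}\label{def:param}
Let $\phi$ be intrinsically differentiable at all points of $U$, and let $\Sigma=\Phi(U)\subset\Omega$. Suppose that $\Sigma=f^{-1}(c)\cap U\V$ for some $c\in\R^k$ and some $f\in C^1_h(\Omega,\R^k)$ whose differential is surjective at all points of $\Sigma$. We then call $\Sigma$ a \emph{parametrized $\H$-regular surface with respect to $(\W,\V)$}, with \emph{defining function} $f$.
\end{deff}

In \cite{CM} a uniform version of \eqref{eq:intdiff} is required, so all the surfaces considered there are included. Our proof uses \eqref{eq:intdiff} only to obtain the next two properties, which give meaning to \eqref{eq:mu}.

\begin{prop}\label{p:transversal}
In Definition~\ref{def:param}, the map $\phi$ is continuous and $J_\V f>0$ on $\Sigma$.
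\end{prop}

\begin{proof}
Let $x=\Phi(u)$. The homeomorphism $w\mapsto xw\phi(u)^{-1}$ of $\W$ sends $0$ to $u$, and $\phi_{x^{-1}}(w)\to0$ as $w\to0$. Hence $\phi$ is continuous at $u$.

Fix $w\in\W$. By \eqref{eq:intdiff}, the points $p_r=w\,\delta_{1/r}(\phi_{x^{-1}}(\delta_rw))$ converge to $w\,d\phi_u(w)$ as $r\to0^+$. Since $x\,\delta_rp_r\in\Sigma$, formula \eqref{eq:pansu} gives $0=rDf(x)p_r+o(r)$. Dividing by $r$, in the limit we get
\begin{equation}\label{eq:kernel}
Df(x)\big(w+d\phi_u(w)\big)=0.
\end{equation}
Thus $Df(x)\W\subset Df(x)\V$. As $Df(x)$ is onto, we have $Df(x)\V=\R^k$, that is $J_\V f(x)>0$.
\end{proof}

The \emph{homogeneous tangent cone} $\Tan(\Sigma,x)$ is the set of all limits of sequences $\delta_{r_j}(x^{-1}x_j)$, where $r_j>0$, $x_j\in\Sigma$ and $x_j\to x$.

\subsection{Spherical measure and Federer density}

The \emph{spherical measure} is $\cS^\alpha=\sup_{s>0}\cS^\alpha_s$, where
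\[
\cS^\alpha_s(A)=\inf\Big\{\sum_jr_j^\alpha:A\subset\bigcup_j\B(y_j,r_j),\ 0<r_j<s\Big\}
\]
and the covers are countable. The \emph{spherical factor} of an $m$-dimensional vertical subgroup $\M$ is the positive and finite number
\[
\beta_d(\M)=\sup_{\|y\|\le1}\cH^m_E(\M\cap\B(y,1)).
\]
The restriction of $\delta_r$ to $\M$ has determinant $r^\alpha$, hence
\begin{equation}\label{eq:scaling}
\sup_{\|y\|\le r}\cH^m_E(\M\cap\B(y,r))=\beta_d(\M)\,r^\alpha\qquad\text{for all }r>0.
\end{equation}
The \emph{spherical Federer density} of a Borel measure $\nu$ is $\theta(\nu,x)=\inf_{s>0}\theta_s(\nu,x)$, where
\[
\theta_s(\nu,x)=\sup\big\{r^{-\alpha}\nu(\B(y,r)):0<r<s,\ d(x,y)\le r\big\}.
\]

The next statement is a form of the measure-theoretic area formula of \cite{Mag15}. We prove it by Federer's argument, using the basic covering lemma, \cite[2.8.4]{Fed}: any family $\cF$ of balls with bounded radii has a disjoint subfamily such that each ball of $\cF$ meets a ball of the subfamily with at least half its radius.

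\begin{teo}\label{t:federer}
For any Borel measure $\nu$ on $\H^n$, the function $\theta=\theta(\nu,\cdot)$ is Borel. If $0<\theta<\infty$ on a Borel set $B$, then $\nu(B)=\int_B\theta\,d\cS^\alpha$.
\end{teo}

\begin{proof}
An inequality $\nu(\B(y,r))>cr^\alpha$ persists when $r$ is slightly increased, and the larger ball is a neighborhood of the smaller one. So each $\theta_s=\theta_s(\nu,\cdot)$ is lower semicontinuous, and $\theta=\inf_j\theta_{1/j}$ is Borel.

Since $\theta<\infty$ on $B$, countably many open sets of finite measure cover $B$. Restricting $\nu$ to an open set does not change $\theta$ there. After splitting $B$, we may thus assume that $\nu$ is finite, hence outer regular. We claim that
\begin{equation}\label{eq:ab}
a\,\cS^\alpha(A)\le\nu(A)\le b\,\cS^\alpha(A)
\end{equation}
whenever $A$ is Borel and $0<a<\theta<b<\infty$ on $A$.

Let $A_s=A\cap\{\theta_s\le b\}$. A ball of radius $r<s$ that meets $A_s$ has measure at most $br^\alpha$, so $\nu(A_s)\le b\,\cS^\alpha_s(A)$. The sets $A_s$ increase to $A$ as $s\to0$, which proves the second inequality.

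For the first one, take an open set $O\supset A$ and $s>0$. Let $\cF$ be the family of balls $\B(y,r)\subset O$ with $0<r<s$ and $\nu(\B(y,r))>ar^\alpha$. The disjoint balls $\B(y_j,r_j)$ given by the covering lemma are countably many, and $\sum_jr_j^\alpha\le\nu(O)/a<\infty$. A point of $A$ outside the first $l$ of them lies in a ball of $\cF$ that avoids these $l$ closed balls. That ball meets some $\B(y_j,r_j)$ with $j>l$ and has radius at most $2r_j$, so the point belongs to $\B(y_j,5r_j)$. It follows that
\[
\cS^\alpha_{5s}(A)\le\sum_{j\le l}r_j^\alpha+5^\alpha\sum_{j>l}r_j^\alpha.
\]
Letting $l\to\infty$ and then $s\to0$, we get $a\,\cS^\alpha(A)\le\nu(O)$. The infimum over $O$ gives \eqref{eq:ab}.

Finally, fix $\lambda>1$ and split $B$ into the sets $B_j=B\cap\{\lambda^j<\theta\le\lambda^{j+1}\}$, $j\in\mathbb Z$. By \eqref{eq:ab}, both $\nu(B_j)$ and $\int_{B_j}\theta\,d\cS^\alpha$ lie between $\lambda^j\cS^\alpha(B_j)$ and $\lambda^{j+2}\cS^\alpha(B_j)$. We sum over $j$ and let $\lambda\to1$.
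\end{proof}

\section{Upper blow-up over the tangent subgroup}\label{sec:blowup}

This section contains the proof of Theorem~\ref{t:area}. We start with the volume of the tube built on an intrinsic graph.

\begin{lem}[Tube formula]\label{l:tube}
Let $\H^n=\M\rtimes\V$, let $A\subset\M$ be a Borel set and let $E$ be the intrinsic graph of a continuous map $\psi:A\to\V$. Then $EK=\{pv:p\in E,\ v\in K\}$ is a Borel set and
\[
\cL^{2n+1}(EK)=|V\wedge N_\M|\,\cH^m_E(A).
\]
\end{lem}

\begin{proof}
Let $a_1,\dots,a_{m-1},e_{2n+1}$ be an orthonormal basis of $\M$, and consider the map $P$ of \eqref{eq:P}. Its derivative along $e_{2n+1}$ is $e_{2n+1}$. Its derivatives along $a_i$ and $v_j$ are $a_i$ and $v_j$, up to adding multiples of $e_{2n+1}$. Hence $P$ has constant Jacobian $|V\wedge N_\M|$. Now $EK$ is the image under $P$ of the Borel set
\[
\{(a,v):a\in A,\ v\in\psi(a)+K\},
\]
whose measure is $\cH^m_E(A)$ by Fubini's theorem.
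\end{proof}

\begin{teo}[Upper blow-up]\label{t:blowup}
Let $U\subset\W$ be open, let $\phi:U\to\V$ be continuous, with graph $\Sigma=\Phi(U)$, and let $\sigma$ be the measure \eqref{eq:sigma}. Let $f$ be an $\R^k$-valued map on a neighborhood of $\Sigma$ that is constant on $\Sigma$. If $f$ is Pansu differentiable at $x\in\Sigma$ and $J_\V f(x)>0$, then $\Tan(\Sigma,x)=\ker Df(x)$ and
\begin{equation}\label{eq:density}
\theta(\sigma,x)=\frac{J_\V f(x)}{J_Hf(x)}\,\beta_d(\Tan(\Sigma,x)).
\end{equation}
\end{teo}

\begin{proof}
Set $L=Df(x)$ and $\T=\ker L$. Since $L|_\V$ is invertible, we have $\H^n=\T\rtimes\V$. We first observe that
\begin{equation}\label{eq:angle}
|V\wedge N_\T|=\frac{J_\V f(x)}{J_Hf(x)}.
\end{equation}
Indeed, neither side changes when $f$ is composed with a linear automorphism of $\R^k$. So we may assume that the vectors $\xi_i=\nabla_Hf_i(x)$ form an orthonormal basis of $\T^\perp$. Then $J_Hf(x)=1$ and $V\wedge N_\T=\det(\langle\xi_i,v_j\rangle)\,\xi_1\wedge\dots\wedge\xi_k\wedge N_\T$, which gives \eqref{eq:angle}.

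\smallskip
\textbf{Step 1: change of the parameter space.}
The set $\Sigma$ meets a coset $p\V$ if and only if $\pi_\W(p)\in U$, and then only at $\Phi(\pi_\W(p))$. Left translations permute the cosets, and each coset contains exactly one point of $\T$. Therefore $x^{-1}\Sigma$ is an intrinsic graph over $U_x=\{t\in\T:\pi_\W(xt)\in U\}$, with graph map
\[
\Psi(t)=x^{-1}\Phi(\pi_\W(xt))\in t\V.
\]
The set $U_x$ is an open neighborhood of $0$ in $\T$, the map $\Psi$ is continuous and $\Psi(0)=0$. We apply Lemma~\ref{l:tube} over $\W$ and over $\T$. By the left invariance of $\cL^{2n+1}$, every Borel set $B\subset\H^n$ satisfies
\begin{equation}\label{eq:change}
\begin{split}
\sigma(xB)&=\cL^{2n+1}\big((\Sigma\cap xB)K\big)\\
&=\cL^{2n+1}\big((x^{-1}\Sigma\cap B)K\big)=|V\wedge N_\T|\,\cH^m_E(\Psi^{-1}(B)).
\end{split}
\end{equation}

\smallskip
\textbf{Step 2: $\Psi$ is close to the identity.}
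As $L|_\V$ is invertible, by homogeneity there is $C>0$ such that $\|v\|\le C|Lv|$ on $\V$. For $t\in U_x$ we have $Lt=0$ and $f(x\Psi(t))=f(x)$. Hence \eqref{eq:pansu} yields
\[
d(t,\Psi(t))=\|t^{-1}\Psi(t)\|\le C|L\Psi(t)|=o(\|\Psi(t)\|)\qquad\text{as }\Psi(t)\to0.
\]
In particular, $\|\Psi(t)\|\le2\|t\|$ when $\Psi(t)$ is small, by the triangle inequality. Moreover, $\Psi(t)$ is small when $t$ is small. So for each $\ep\in(0,1/2)$ there is $\rho>0$ such that $\T\cap\B(0,\rho)\subset U_x$ and
\begin{equation}\label{eq:flat}
d(t,\Psi(t))\le\ep\min\{\|t\|,\|\Psi(t)\|\}\qquad\text{whenever this minimum is at most }\rho.
\end{equation}

This estimate identifies the tangent cone. For $t\in\T$ it gives $\delta_{j}\Psi(\delta_{1/j}t)\to t$ as $j\to\infty$, so $t\in\Tan(\Sigma,x)$. Conversely, if $\Psi(t_j)\to0$ and $\delta_{r_j}\Psi(t_j)\to p$, it gives $\delta_{r_j}t_j\to p$, so $p\in\T$.

\smallskip
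\textbf{Step 3: comparison of balls.}
Let $0<r\le\rho/2$ and $\|y\|\le r$. If one of the points $t$ and $\Psi(t)$ lies in $\B(y,r)$, then its norm is at most $2r$, and $d(t,\Psi(t))\le2\ep r$ by \eqref{eq:flat}. The triangle inequality gives
\begin{equation}\label{eq:sandwich}
\T\cap\B(y,(1-2\ep)r)\subset\Psi^{-1}(\B(y,r))\subset\T\cap\B(y,(1+2\ep)r).
\end{equation}
We take measures and the supremum over $y$, restricting to $\|y\|\le(1-2\ep)r$ on the left. By \eqref{eq:scaling},
\[
(1-2\ep)^\alpha\beta_d(\T)\le\sup_{\|y\|\le r}\frac{\cH^m_E\big(\Psi^{-1}(\B(y,r))\big)}{r^\alpha}\le(1+2\ep)^\alpha\beta_d(\T).
\]
The balls of radius $r$ containing $x$ are exactly the sets $x\B(y,r)$ with $\|y\|\le r$. Since $\ep$ is arbitrary, \eqref{eq:change} shows that $\theta(\sigma,x)=|V\wedge N_\T|\,\beta_d(\T)$. By \eqref{eq:angle}, this is \eqref{eq:density}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:area}]
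By Proposition~\ref{p:transversal}, Theorem~\ref{t:blowup} applies at every point of $\Sigma$. In particular, $\theta(\sigma,\cdot)$ is positive and finite on $\Sigma$, which is a countable union of compact sets. Theorem~\ref{t:federer} then gives $d\sigma=\theta(\sigma,\cdot)\,d\cS^\alpha$ on $\Sigma$. From \eqref{eq:mu}, \eqref{eq:sigma} and \eqref{eq:density} we conclude that
\[
\mu(B)=\int_B\frac{J_Hf}{J_\V f}\,d\sigma
=\int_B\frac{J_Hf}{J_\V f}\,\theta(\sigma,\cdot)\,d\cS^\alpha
=\int_B\beta_d(\Tan(\Sigma,x))\,d\cS^\alpha(x).\qedhere
\]
\end{proof}

\section{Some consequences of the proof}\label{sec:consequences}

The argument above never compares the differentials of $f$ at two different points. It therefore works under weaker assumptions.

\begin{cor}\label{c:pointwise}
Let $\Sigma$ be the intrinsic graph of a continuous map $\phi:U\to\V$, with $U\subset\W$ open. Let $f$ be a continuous $\R^k$-valued map on an open neighborhood of $\Sigma$. If $f$ is constant on $\Sigma$ and Pansu differentiable with $J_\V f>0$ at each point of $\Sigma$, then \eqref{eq:area} holds for all Borel sets $B\subset\Sigma$.
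\end{cor}

\begin{proof}
Since $Df(x)p=\lim_{j\to\infty}j\big(f(x\,\delta_{1/j}p)-f(x)\big)$, the ratio $J_Hf/J_\V f$ is a Borel function on $\Sigma$. Theorem~\ref{t:blowup} applies at each point of $\Sigma$ by assumption, and we conclude as in the proof of Theorem~\ref{t:area}.
\end{proof}

Next we recover the two densities of $\mu$ computed in \cite[Section~3]{CM}.

\begin{cor}
At each point $x$ of a parametrized $\H$-regular surface $\Sigma$ we have
\[
\theta(\mu,x)=\beta_d(\Tan(\Sigma,x)),\qquad
\lim_{r\to0^+}\frac{\mu(\B(x,r))}{r^\alpha}=\cH^m_E\big(\Tan(\Sigma,x)\cap\B(0,1)\big).
\]
\end{cor}

\begin{proof}
The density $J_Hf/J_\V f$ of $\mu$ with respect to $\sigma$ is continuous on $\Sigma$. So the first equality follows from \eqref{eq:density}. The second follows from \eqref{eq:angle}, \eqref{eq:change} and \eqref{eq:sandwich} with $y=0$.
\end{proof}

Finally, the defining function can be removed from the area formula.

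\begin{cor}
Let $\Sigma$ be a parametrized $\H$-regular surface, and let $J(u)$ be the Euclidean Jacobian of the linear map $w\mapsto w+d\phi_u(w)$ from $\W$ to $\H^n$. Then all Borel sets $B\subset\Sigma$ satisfy
\[
\int_{\Phi^{-1}(B)}J(u)\,d\cH^m_E(u)=\int_B\beta_d(\Tan(\Sigma,x))\,d\cS^\alpha(x).
\]
\end{cor}

\begin{proof}
Write $N=w_1\wedge\dots\wedge w_m$ for an orthonormal basis of $\W$, and set
\[
\tau=(w_1+d\phi_u(w_1))\wedge\dots\wedge(w_m+d\phi_u(w_m)).
\]
Then $|\tau|=J(u)$ and $V\wedge\tau=V\wedge N$. By \eqref{eq:kernel}, the multivector $\tau$ spans $\T=\ker Df(x)$, where $x=\Phi(u)$. Hence $|V\wedge N|=J(u)\,|V\wedge N_\T|$, and \eqref{eq:angle} gives $J(u)=|V\wedge N|\,J_Hf(x)/J_\V f(x)$. The claim now follows from Theorem~\ref{t:area}.
\end{proof}

\begin{Remark}
When $\W$ is orthogonal to $\V$, the Cauchy--Binet formula shows that $J(u)^2$ equals $1$ plus the sum of the squares of all minors of the matrix of $d\phi_u$ in orthonormal bases. So $J$ is the intrinsic Jacobian appearing in \cite[Theorem~1.2]{CM}.
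\end{Remark}

\end{document}
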